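\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Arc spaces and DAHA representations\\ for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of E. Gorsky describes the multiplicity spaces of exterior powers of the reflection representation in a finite-dimensional module over the rational Cherednik algebra of $S_n$ as differential forms on a moduli space of arcs. We prove such a description for every well-generated complex reflection group, replacing the plane curve $x^m=y^n$ by a cameral curve. The comparison with differential forms holds for arbitrary parameters whenever the module is a complete intersection. It fails for general finite-dimensional quotients of the polynomial representation. For each finite Coxeter group we determine the constant parameters for which it holds, with finitely many exceptions.
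\end{abstract}

\section{Introduction}

Let $W$ be an irreducible complex reflection group acting on a space $V$. The rational Cherednik algebra (rational DAHA) $H_c$ acts on $S=\C[V]$, and we write $L_c$ for the simple quotient of $S$. For $W=S_n$, the module $L_c$ is finite-dimensional exactly when $c=m/n>0$ with $(m,n)=1$ (\cite{BEG}). In this case E. Gorsky (\cite{G}) proved that
\begin{equation}\label{gorsky}
\Hom_{S_n}(\Lambda^kV,L_{m/n})\simeq\Omega^k(\M_{m,n}).
\end{equation}
Here $\M_{m,n}$ is the zero-dimensional scheme of B. Fantechi, L. G\"ottsche and D. van Straten (\cite{FGS}). It parametrizes monic polynomials $x(t),y(t)$ of degrees $n,m$ with $x^m=y^n$, up to a shift of $t$.

P. Etingof, E. Gorsky and I. Losev (\cite{EGL}) extended the resulting symmetry in $m$ and $n$ to non-coprime pairs and to other modules of minimal support in type A. A. Oblomkov and Z. Yun (\cite{OY}) related the functions on $\M_{m,n}$ to the cohomology of a compactified Jacobian. For other groups, with Coxeter number $h$, the modules $L_{m/h}$ and their Koszul resolutions were studied in \cite{BEG} and by I. Gordon and S. Griffeth (\cite{GG}). V. Reiner and A. Shepler (\cite{RS}) described the invariant differential forms with values in $V$. We know of no analogue of $\M_{m,n}$ or of (\ref{gorsky}) outside type A.

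From now on $W$ is well-generated, that is, generated by $\dim V$ reflections. This includes all irreducible finite Coxeter groups. In section 3 we define a moduli scheme $\M_{W,m}$ of arcs on a cameral curve. Our main result is the following.

\begin{theorem}\label{A}
For every positive integer $m$ coprime to $h$, the scheme $\M_{W,m}$ is a zero-dimensional complete intersection, and for all $k$
$$\Hom_W(\Lambda^kV,L_{m/h})\simeq\Omega^k(\M_{W,m}).$$
For $W=S_n$ one has $\M_{W,m}=\M_{m,n}$.
\end{theorem}

The proof has two parts. The first identifies $\M_{W,m}$ with $\Spec L_{m/h}^W$. The second works for any parameter $c$, constant or not, and any proper submodule $I\subset S$. Put $L=S/I$ and $X=\Spec L^W$. Pulling forms back along $V\to V/W$ gives surjections
$$\Phi^k:\Omega^k(X)\longrightarrow\Hom_W(\Lambda^kV,L).$$
For an irreducible representation $\tau$ of $W$, let $n_\tau$ be the scalar by which $\sum_s(1-s)$ acts on it, the sum running over all reflections. Let $S_+\subset S$ be the ideal of the origin.

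\begin{theorem}\label{B}
If $n_\tau=h$ for every irreducible constituent $\tau$ of $I/S_+I$, then all $\Phi^k$ are isomorphisms. The hypothesis holds whenever $L$ is a finite-dimensional complete intersection.
\end{theorem}

One would like $\Phi^k$ to be an isomorphism for every finite-dimensional $L_c$. This is false, and the condition of Theorem \ref{B} is in fact necessary once the numerator of $c$ is large.

\begin{theorem}\label{C}
Let $c=m/q>0$ be a constant parameter in lowest terms, where $m$ exceeds the number $N$ of reflections in $W$. For a nonzero proper submodule $I\subset S$ the following are equivalent:
\begin{enumerate}
\item[(a)] all $\Phi^k$ are isomorphisms;
\item[(b)] $\Phi^1$ is an isomorphism;
\item[(c)] $I$ is generated by polynomials of degree $hc$.
\end{enumerate}
If $W$ is real and $L=L_c$ is finite-dimensional, these conditions hold exactly in the following cases:
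\begin{equation}\label{list}
q=h;\qquad W \text{ is dihedral and } 1<q\mid h;\qquad W=F_4 \text{ and } q=3.
\end{equation}
\end{theorem}

\begin{remark}
In the cases (\ref{list}) the isomorphism holds for all $m$. For the other denominators we do not settle the range $m\le N$. It contains finitely many finite-dimensional modules $L_c$ for each real $W$, and the equivalence of (a) and (c) can fail there (Example \ref{small}). The assumption that $W$ is well-generated cannot be removed from the statement about complete intersections (Example \ref{G12}).
\end{remark}

In section 2 we study differential forms with coefficients in standard modules. Section 3 constructs $\M_{W,m}$ and the singular polynomials. Theorems \ref{A} and \ref{B} are proved in section 4, and Theorem \ref{C} in section 5.

\section{Rational Cherednik algebras}

Let $r=\dim V$ and $R=S^W=\C[u_1,\dots,u_r]$, where the $u_a$ are homogeneous of degrees $d_1\le\dots\le d_r=h$. Put $z=u_r$ and $R'=\C[u_1,\dots,u_{r-1}]$, and let $R'_+=(u_1,\dots,u_{r-1})\subset R'$. Let $\ell\subset V/W$ be the $z$-axis. A mirror $H$ has a linear equation $\alpha_H$ and a cyclic pointwise stabilizer $W_H$. We write $\alpha_s=\alpha_H$ for $1\ne s\in W_H$.

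We use two known properties of well-generated groups (\cite{OS}, \cite[Theorem 2.4]{Be}).

\begin{enumerate}
\item[(W1)] Up to a scalar, the discriminant $\Delta=\prod_H\alpha_H^{|W_H|}\in R$ is monic of degree $r$ in $z$, and $\deg\Delta=rh$.
\item[(W2)] One has $d_{r-1}<h$. The $R$-module of invariant vector fields on $V$ has a basis $\xi_1,\dots,\xi_r$ with $\deg\xi_a(u_b)=h-d_a+d_b$ and $\det(\xi_a(u_b))=\Delta$.
\end{enumerate}

On $\ell$ the matrix $(\xi_a(u_b))$ is $z$ times a constant invertible matrix. After a linear change of the $\xi_a$ we may therefore assume that
\begin{equation}\label{xi}
\xi_a(u_b)|_\ell=\delta_{ab}\,z .
\end{equation}
The preimage $\Sigma_0\subset V$ of $\ell$ meets the mirrors only at $0$. It is a generically reduced complete intersection, hence reduced.

Fix $v\in\Sigma_0$ with $z(v)=1$ and put $\zeta=e^{2\pi i/h}$. There is a unique $w\in W$ with $wv=\zeta v$. For real $W$ it is a Coxeter element. The \emph{exponents} $e_i$ of a representation $\tau$ are the degrees of a homogeneous basis $\theta_i$ of the free $R$-module $(S\otimes\tau)^W$ of equivariant maps $V\to\tau$. The vectors $\theta_i(v)$ form a basis of $\tau$, and $w\theta_i(v)=\zeta^{e_i}\theta_i(v)$. By (W2), $\zeta$ is a simple eigenvalue of $w$ on $V$, and $1$ is not an eigenvalue.

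\begin{definition}(\cite{DO})
Let $c$ be a conjugation invariant function on the set of reflections, and let $\tau$ be irreducible. The standard module $M_c(\tau)$ is $S\otimes\tau$, with the diagonal action of $W$ and the Dunkl operators
$$D_y(f\otimes a)=\partial_yf\otimes a-\sum_sc_s\,\alpha_s(y)\frac{f-sf}{\alpha_s}\otimes sa,\qquad y\in V.$$
The algebra $H_c$ is generated by $W$, $S$ and the $D_y$ acting on $S=M_c(\mathrm{triv})$. It acts on every $M_c(\tau)$.
\end{definition}

Let $c(\tau)$ be the scalar by which $\sum_sc_s(1-s)$ acts on $\tau$. We grade $M_c(\tau)$ by placing $\tau$ in degree $c(\tau)$. Let $x_i$ be coordinates on $V$ and $D_i$ the corresponding Dunkl operators. The grading is given by the element $\sum x_iD_i+\sum c_s(1-s)$ of $H_c$, so all submodules and homomorphisms are graded.

A vector is \emph{singular} if it is killed by all $D_y$. A singular copy of $\tau$ in a subquotient of a standard module lies in degree $c(\tau)$ and generates a quotient of $M_c(\tau)$. For constant $c$ we have $c(\tau)=cn_\tau$. Taking traces gives
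\begin{equation}\label{ntau}
n_\tau\dim\tau=\sum_H|W_H|\codim\tau^{W_H}.
\end{equation}
Thus the algebraic integer $n_\tau$ is an integer, and $n_V=h$.

For an $H_c$-module $M$ put
$$\F^k(M)=(M\otimes\Lambda^kV^*)^W=\Hom_W(\Lambda^kV,M).$$
By Solomon's theorem (\cite{So}), $\F^\bullet(S)$ is the algebra $\Omega^\bullet_R$ of forms on $V/W$, and it acts on $\F^\bullet(M)$. The map
$$\nabla:M^W\to\F^1(M),\qquad\nabla\theta=\sum D_i\theta\,dx_i,$$
satisfies $\nabla(f\theta)=f\nabla\theta+\theta\,df$ for $f\in R$. For $M=S$ it is the usual differential.

\begin{definition}
The module $M$ is \emph{K\"ahler in degree $k$} if
$$\F^k(M)=M^W\cdot\Omega^k_R+\nabla M^W\wedge\Omega^{k-1}_R.$$
It is \emph{K\"ahler} if this holds for all $k$.
\end{definition}

Since the functors $\F^k$ are exact, this property passes to quotients and extensions. For a submodule $I\subset S$ with $J=I^W$ we have
$$\Omega^k(X)=\Omega^k_R/(J\Omega^k_R+dJ\wedge\Omega_R^{k-1}),\qquad\F^k(L)=\Omega^k_R/\F^k(I).$$
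The map $\Phi^k$ is the natural projection. \emph{It is an isomorphism if and only if $I$ is K\"ahler in degree $k$.}

For $M=M_c(\tau)$ put $P=(S\otimes\tau)^W$ and
$$P^+=\{\theta\in P[\Delta^{-1}]:\ \theta\,du_1\wedge\dots\wedge du_r\in\F^r(M)\}.$$
Both are free graded $R$-modules of rank $\dim\tau$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] The inclusions $P\subset P^+$ and $P\cdot\Omega^1_R\subset\F^1(M)$ both have determinant
$\Delta_\tau=\prod_H\alpha_H^{|W_H|\codim\tau^{W_H}}$, up to a scalar. Its restriction to $\ell$ is a nonzero multiple of $z^{n_\tau\dim\tau/h}$.
\item[(b)] Write an element of $\F^k(M)$ in terms of $du_1,\dots,du_r$. Its coefficients lie in $P^+$. If $dz$ does not occur, they lie in $P$.
\item[(c)] The module $P^+$ is dual to $(S\otimes\tau^*)^W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules are free, so it is enough to work in codimension one. Away from the mirrors there is nothing to prove. At a general point of $H$ put $x=\alpha_H$, $o=|W_H|$ and $y=x^o$. By (W1), $y$ and $u'=(u_1,\dots,u_{r-1})$ are local coordinates on $V/W$. Let $\mathcal O$ be the ring of functions in these coordinates.

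Decompose $\tau=\bigoplus_{j=0}^{o-1}\tau_j$ so that $x^j\tau_j$ is $W_H$-invariant. Then locally
\begin{equation}\label{loc}
\begin{gathered}
P=\mathcal O\tau_0\oplus\bigoplus_{j>0}\mathcal Ox^j\tau_j,\qquad
P^+=\mathcal O\tau_0\oplus\bigoplus_{j>0}\mathcal Ox^{j-o}\tau_j,\\
\F^k(M)=P\cdot\Lambda^k(du')\ \oplus\ P^+\cdot dy\wedge\Lambda^{k-1}(du').
\end{gathered}
\end{equation}
The formula for the determinants and statements (b) and (c) can be read off from this. Finally, $\Delta_\tau$ divides a power of $\Delta$, and its degree is given by (\ref{ntau}).
\end{proof}

Write $\nabla\theta=\sum_a\nabla_a\theta\,du_a$, so that $\nabla_a$ maps $P$ to $P^+$.

\begin{proposition}\label{basis}
Let $\tau$ be a nontrivial irreducible representation. Then $n_\tau\ge h$. If $n_\tau=h$, its exponents satisfy $0<e_i<h$. If in addition $c(\tau)+e_i\ne0$ for all $i$, then the $\nabla_r\theta_i$ form a basis of $P^+$, and $M_c(\tau)$ is K\"ahler.
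\end{proposition}

For $\tau=V$ and $c=0$, the last statement is due to Reiner and Shepler (\cite{RS}).

\begin{proof}
Suppose that all $c(\tau)+e_i$ are nonzero. This holds for $c=0$, because $\tau$ is nontrivial. Let $Z$ and $T$ be the matrices expressing the $\nabla_r\theta_i$ and the $\theta_i$ in a homogeneous basis of $P^+$. Since $\nabla_r$ lowers degrees by $h$, the polynomial $\det Z$ is homogeneous of degree $(n_\tau-h)\dim\tau$.

Contraction with the Euler vector field gives $\sum_ad_au_a\nabla_a\theta_i=(c(\tau)+e_i)\theta_i$. On $\ell$ this reads
$$hz\,Z=\diag(c(\tau)+e_i)\,T.$$
So $\det Z\ne0$ by Lemma \ref{local}(a), and $n_\tau\ge h$.

Let $n_\tau=h$. Then $\det Z$ is a nonzero constant, and the $\nabla_r\theta_i$ form a basis of $P^+$. By Lemma \ref{local}(c), the exponents of $\tau^*$ are $h-e_i$. They are positive, so $e_i<h$.

Now take any element of $\F^k(M)$. By Lemma \ref{local}(b), we can remove its terms containing $dz$ by subtracting an $R$-linear combination of the forms $\nabla\theta_i\wedge du_{a_1}\wedge\dots\wedge du_{a_{k-1}}$ with all $a_j<r$. By the same lemma, the remainder lies in $P\cdot\Omega^k_R$.
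\end{proof}

\section{Arc space on a cameral curve}

Let $m>0$ be coprime to $h$. Choose an automorphism of $\C$ sending $\zeta$ to $\zeta^m$. Apply it, in some basis of $V$, to the matrices of $W$, to the $u_a$ and to $v$. We obtain a reflection representation $U$ with $n_U=h$, basic invariants $g_1,\dots,g_r$ on $U$, and a vector $v'$ with
$$g(v')=(0,\dots,0,1),\qquad wv'=\zeta^mv'.$$
The role of the plane curve $x^m=y^n$ is played by the cameral curve
$$C_m=\{(y,\lambda)\in U\times\mathbb A^1:\ g_1(y)=\dots=g_{r-1}(y)=0,\ g_r(y)=\lambda^m\}.$$

Let $\theta_i$ be a homogeneous basis of $P=(S\otimes U)^W$. Since $\zeta^m$ is a simple eigenvalue of $w$ on $U$ and $0<e_i<h$, there is a unique index $i_0$ with $m=lh+e_{i_0}$ for an integer $l$, and $l\ge0$. Normalize $\theta_{i_0}(v)=v'$. Then $(z^l\theta_{i_0},z)$ maps $\Sigma_0$ to $C_m$. We deform this parametrization together with its source.

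For a commutative $\C$-algebra $A$ and $b\in A^r$, let $\Sigma_b\subset V_A$ be the curve $u_1=b_1,\dots,u_{r-1}=b_{r-1}$, with the function $\lambda=z-b_r$. It is the pullback of $V\to V/W$ to the line $b+(0,\dots,0,\lambda)$. The equivariant maps $\Sigma_b\to U$ form a free $A$-module with basis $\lambda^a\theta_i$, $a\ge0$.

\begin{definition}
An $A$-point of $\M_{W,m}$ is a pair $(b,\varphi)$, where $b\in A^r$ and
\begin{equation}\label{phi}
\varphi=\lambda^l\theta_{i_0}+\sum_{ah+e_i<m}\varphi_{a,i}\,\lambda^a\theta_i,\qquad\varphi_{a,i}\in A,
\end{equation}
such that $(\varphi,\lambda)$ maps $\Sigma_b$ to $C_m$.
\end{definition}

Condition (\ref{phi}) only prescribes the leading term of $\varphi$, so it does not depend on the basis. The scheme $\M_{W,m}$ is closed in the affine space with coordinates $b_a,\varphi_{a,i}$.

As in \cite{FGS}, we pass to the logarithmic derivative. On $\Sigma_b$ the function $\Delta$ is a monic polynomial in $\lambda$, hence not a zero divisor. After inverting it, $\partial_\lambda$ extends uniquely to the functions on $\Sigma_b$.

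\begin{lemma}\label{logder}
A pair $(b,\varphi)$ of the form (\ref{phi}) belongs to $\M_{W,m}$ if and only if
\begin{equation}\label{ode}
\lambda\,\partial_\lambda\varphi=\frac mh\,\varphi.
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta=\lambda\partial_\lambda\varphi-\frac mh\varphi$. The functions $g_a(\varphi)$ lie in $A[\lambda]$, and
$$(dg_a)_\varphi(\eta)=\Big(\lambda\partial_\lambda-\frac{md_a}h\Big)g_a(\varphi).$$
Suppose that $\eta=0$. For $a<r$ the number $md_a/h$ is not an integer, so $g_a(\varphi)=0$. Also $g_r(\varphi)$ is a multiple of $\lambda^m$, and its coefficient is $1$ by (\ref{phi}).

Conversely, if $g(\varphi)=(0,\dots,0,\lambda^m)$, then the Jacobian matrix of $g$ at $\varphi$ kills $\eta$. Its determinant divides the discriminant of $U$ at $\varphi$, which is a nonzero multiple of $\lambda^{mr}$. Hence $\eta=0$.
\end{proof}

\begin{example}\label{typeA}
Let $W=S_n$ and $U=V$. Choose the invariants by
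$$\prod(t-x_i)=t^n+u_1t^{n-2}+\dots+u_{r-1}t-z,$$
and take $v=(1,\zeta,\dots,\zeta^{n-1})$. Put $x(t)=t^n+b_1t^{n-2}+\dots+b_{r-1}t-b_r$. On $\Sigma_b$ we have $x(x_i)=\lambda$.

The maps (\ref{phi}) are $(y(x_1),\dots,y(x_n))$, where $y(t)$ is monic of degree $m$ and $\sum y(x_i)=0$. Equation (\ref{ode}) becomes $nxy'=mx'y$, which is equivalent to $x^m=y^n$. It implies $\sum y(x_i)=0$, since this sum is a polynomial solution of (\ref{ode}). Therefore $\M_{S_n,m}=\M_{m,n}$.
\end{example}

To solve (\ref{ode}) we need a good basis of $P$. In the rest of this section $U$ is any Galois conjugate of $V$. We regard its elements as row vectors, and let $\Theta$ be the matrix with rows $\theta_i$. Put $B=\diag(e_i/h)$. Consider the $\End(U)$-valued one-form
$$\kappa=\sum_s\frac{d\alpha_s}{\alpha_s}(1-s),$$
written as a matrix acting on the right.

The next lemma is a version of Saito's flat structure, of Dubrovin's almost duality (\cite{Du}), and of the Okubo systems of \cite{KMS} (see also \cite{KoMS}). We need it for all Galois conjugates, so we give a proof.

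\begin{lemma}\label{okubo}
One can choose the basis $\theta_i$ so that
$$d\Theta=B\,\Theta\,\kappa,\qquad\partial_z\Theta=B\,T^{-1}\Theta,\qquad T=z+T_0,$$
where $T_0$ is a matrix over $R'$ and the rows of $T^{-1}\Theta$ form a basis of $P^+$. Moreover, $\kappa\wedge\kappa=0$.
\end{lemma}

\begin{proof}
Start with any homogeneous basis. By Proposition \ref{basis} with $c=0$, the rows of $\Theta^+=B^{-1}\partial_z\Theta$ form a basis of $P^+$. Write
$$\Theta=T\Theta^+,\qquad d\Theta=B\beta\,\Theta^+,$$
where $T$ is a matrix over $R$ and $\beta$ is a matrix over $\Omega^1_R$. Their $(i,j)$ entries have degree $h+e_i-e_j<2h$. Hence
$$\beta=dz+z\beta_1+\beta_0,\qquad T=zT_1+T_0,$$
where $\beta_0,\beta_1,T_0,T_1$ involve only $u'$. The $(i,j)$ entry of $\beta_1$ vanishes unless $e_i>e_j$. Contraction with the Euler field $E$ gives $hT=\iota_E\beta$, so $T_1=1+\iota_E\beta_1/h$ is unipotent.

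We have $d\Theta=\Gamma\Theta$ with $\Gamma=B\beta T^{-1}$, and therefore $d\Gamma=\Gamma\wedge\Gamma$. As $z\to\infty$,
$$\Gamma=\Gamma_\infty+O(1/z),\qquad\Gamma_\infty=B\beta_1T_1^{-1},\qquad d\Gamma_\infty=\Gamma_\infty\wedge\Gamma_\infty.$$
Since $\Gamma_\infty$ is strictly triangular and homogeneous, the solution of $dG=\Gamma_\infty G$, $G(0)=1$, is a homogeneous unipotent matrix over $R'$. Replace $\Theta$ by $G^{-1}\Theta$. For the new basis $\Gamma_\infty=0$, so $\beta=dz+\beta_0$ and $T=z+T_0$.

The equation $d\Gamma=\Gamma\wedge\Gamma$ reads
$$d\beta=\beta T^{-1}\wedge(B\beta-dT).$$
The left side does not depend on $z$ and the right side is $O(1/z)$, so both vanish. From $d\beta=0$, $hT=\iota_E\beta$ and homogeneity we get $dT=\beta+B\beta-\beta B$. Thus $\beta T^{-1}\wedge\beta(B-1)=0$. As $B-1$ is invertible,
\begin{equation}\label{commute}
\beta T^{-1}\wedge\beta=0.
\end{equation}
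The $dz$-component of (\ref{commute}) says that $\beta$ commutes with $T$. Consequently
$$\tr(\beta T^{-1})=\tr(dT\,T^{-1})=d\log\det T=d\log\Delta.$$

Put $\kappa'=\Theta^{-1}\beta T^{-1}\Theta$. Then $d\Theta=B\Theta\kappa'$, $\kappa'\wedge\kappa'=0$ and $\tr\kappa'=d\log\Delta$. It remains to prove that $\kappa'=\kappa$.

The form $\kappa'$ is regular away from the mirrors. It sends $\theta_i$ to $(h/e_i)\,d\theta_i$, so it maps $P$ into $\F^1(M_0(U))$. At a general point of $H$ we have $U=U_0\oplus U_j$ with $\dim U_j=1$ and $0<j<o$. By (\ref{loc}), the polar part of $\kappa'$ is
$$x^{-j}\mu+\rho\,\pi\,\frac{dx}x.$$
Here $\pi$ is the projection to $U_j$, $\rho$ is a function of $u'$, and $\mu$ is a one-form in $u'$ with values in $\Hom(U_j,U_0)$. The trace gives $\rho=o$. The term with $x^{-j-1}$ in $\kappa'\wedge\kappa'$ is $\pm\rho x^{-j-1}\mu\wedge dx$, so $\mu=0$.

Since $\sum_{s\in W_H}(1-s)=o\pi$, the difference $\kappa'-\kappa$ is a polynomial one-form on $V$. It is invariant under dilations, so it is zero.
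\end{proof}

We use this basis from now on, and write $\varepsilon_i$ for the $i$-th unit row vector.

\begin{proposition}\label{sing}
Let $p=lh+e_i$ with $l\ge0$, and let $c=p/h$ be constant. There is a unique row vector $\psi$ over $R$, equal to $\varepsilon_iz^l$ plus lower powers of $z$, such that
\begin{equation}\label{psi}
\partial_z\psi\cdot T+\psi(B-c)=0.
\end{equation}
The components of $f=\psi\Theta$ are singular polynomials of degree $p$ and span a copy of $U^*$. If $I$ is the ideal they generate, then $I^W$ is generated by the entries of $\psi T$, which have degrees $p+h-e_j$.
\end{proposition}

For real $W$ and $U=V$ these are the singular polynomials of M. Feigin and A. Silantyev (\cite{FS}). For $(p,h)=1$ their existence is known from \cite{GG}.

\begin{proof}
For $\psi=\sum\psi_az^a$, with $\psi_a$ over $R'$, equation (\ref{psi}) becomes
$$(a+1)\psi_{a+1}T_0+\psi_a(B+a-c)=0.$$
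The matrix $B+a-c$ is invertible for $a\ne l$, and $\varepsilon_i(B+l-c)=0$. This gives existence, uniqueness and homogeneity. It also shows that every nonzero polynomial solution has leading term $\psi_lz^l$ with $\psi_l(B+l-c)=0$. So no nonzero element of $P$ of degree less than $p$ comes from a solution.

By equivariance, the components of $f$ are singular if and only if the form $\eta=df-cf\kappa$ vanishes. By Lemma \ref{okubo}, equation (\ref{psi}) says that $\eta$ has no term with $dz$. Also $\eta\in\F^1(M_0(U))$. By Lemma \ref{local}(b), $\eta=\sum_{a<r}\eta_a\,du_a$ with $\eta_a\in P$ of degree $p-d_a$.

The connection $d-c\kappa$ is flat, since $d\kappa=\kappa\wedge\kappa=0$. Hence the coordinates of each $\eta_a$ satisfy (\ref{psi}), and $\eta_a=0$.

Finally, $I^W$ consists of the pairings of $f$ with elements of $(S\otimes U^*)^W$. By Lemma \ref{local}(c), it is generated by the coordinates of $f=\psi T\cdot T^{-1}\Theta$ in the basis $T^{-1}\Theta$ of $P^+$.
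\end{proof}

\section{A comparison}

\begin{proof}[Proof of Theorem \ref{B}]
Let $I_{\le D}$ be the ideal generated by the elements of $I$ of degree at most $D$. It is an $H_c$-submodule. The quotient $I_{\le D}/I_{\le D-1}$ is generated by the singular vectors $(I/S_+I)_D$. It is therefore a quotient of a sum of modules $M_c(\tau)$, where $\tau$ runs over the constituents of $(I/S_+I)_D$.

For these $c(\tau)=D>0$, so $\tau$ is nontrivial and $c(\tau)+e_i>0$. If all $n_\tau$ equal $h$, these standard modules are K\"ahler by Proposition \ref{basis}. Then so is $I$.

Now let $L$ be a finite-dimensional complete intersection. Choose a graded $W$-stable space $U^*\subset I$ of minimal generators, so $\dim U=r$. It defines a finite equivariant map $V\to U$. This map sends a mirror $H$ into $U^{W_H}$, so $\codim U^{W_H}\le1$. Summing (\ref{ntau}) over the constituents $\tau$ of $U^*$, we get
\begin{equation}\label{count}
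rh\le\sum_\tau n_\tau\dim\tau=\sum_H|W_H|\codim U^{W_H}\le\sum_H|W_H|=rh.
\end{equation}
Hence $n_\tau=h$ for all these $\tau$.
\end{proof}

Return to $c=m/h$ with $(m,h)=1$, and to the representation $U$ defining $C_m$. Let $\psi$ and $I$ be given by Proposition \ref{sing} with $p=m$ and $i=i_0$.

\begin{proposition}\label{ideal}
The projection $(b,\varphi)\mapsto b$ identifies $\M_{W,m}$ with $\Spec R/I^W$.
\end{proposition}

\begin{proof}
Write $\varphi=\sum_{a=0}^l\lambda^a\chi_a\Theta$ with $\chi_a\in A^r$, and put $\chi_{-1}=\chi_{l+1}=0$. On $\Sigma_b$ we have $\partial_\lambda\Theta=B(T(b)+\lambda)^{-1}\Theta$. So (\ref{ode}) is equivalent to
\begin{equation}\label{rec}
(c-a)\,\chi_a\,T(b)=\chi_{a-1}(B+a-1-c),\qquad0\le a\le l+1.
\end{equation}
For $a=l+1$, in view of (\ref{phi}), this says that $\chi_l=\varepsilon_{i_0}$. The equations with $a=l,\dots,1$ then determine $\chi_{l-1},\dots,\chi_0$ uniquely.

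Differentiating (\ref{psi}) with respect to $z$ gives $\psi^{(a)}T=-\psi^{(a-1)}(B+a-1-c)$. Hence the solution is
$$\chi_a=\frac{\gamma\,\psi^{(a)}(b)}{(1-c)(2-c)\cdots(a-c)},\qquad\gamma=\frac{(1-c)(2-c)\cdots(l-c)}{l!}\ne0.$$
The remaining equation, with $a=0$, is $\psi(b)T(b)=0$. These are the generators of $I^W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $(b,\varphi)$ be a $\C$-point of $\M_{W,m}$. The group $W$ acts freely on the part $\lambda\ne0$ of $C_m$, hence also on the part $\lambda\ne0$ of $\Sigma_b$. So $\Sigma_b\to\mathbb A^1$ is unramified away from $0$.

Its monodromy along a large circle is conjugate to $w$, as one sees by scaling $b$ to zero. Its monodromy along a small circle fixes a point of $V$ lying over $b$. The two circles are homotopic and $V^w=0$, so $b=0$.

By Proposition \ref{ideal}, $I^W$ has finite codimension in $R$, and so $I$ has finite codimension in $S$. Each of these ideals has $r$ generators. Thus $\M_{W,m}$ and $L=S/I$ are complete intersections, and $\dim L=m^r$.

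Let us check that $L=L_c$. The class of $L_c$ is an integer combination of classes of standard modules (\cite{GGOR}). Only those with $cn_\tau\in\mathbb Z_{\ge0}$ occur, and such numbers are multiples of $m$. So the Hilbert series of $L_c$ is $Y(t^m)/(1-t)^r$ for some $Y\in\mathbb Z[t]$. As this series is a polynomial, $(1-t)^r$ divides $Y(t)$. Therefore $m^r$ divides $\dim L_c$, and $L=L_c$.

The theorem now follows from Theorem \ref{B}, Proposition \ref{ideal} and Example \ref{typeA}.
\end{proof}

The isomorphism respects products and gradings. The length of $\M_{W,m}$ is the rational Catalan number $\prod_i(m+h-e_i)/d_i$.

\begin{example}\label{Bn}
Let $W=B_n$, with parameter $c_1$ on the mirrors $x_i=\pm x_j$ and $c_2$ on the mirrors $x_i=0$. Put
$$F(t)=\prod_j(1-tx_j^2)^{c_1}=\sum_jF_jt^j,\qquad\frac{F(t)}{1-tx_i^2}=\sum_lG_{i,l}\,t^l.$$
The polynomials $G_{i,l}$ are singular if $nc_1=l$, and the polynomials $x_iG_{i,l}$ are singular if $2(n-1)c_1+2c_2=2l+1$ (\cite{Dk}, \cite{CE}).

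Take the second family, with $l\ge1$ and $c_1$ irrational. The invariant part of its ideal is generated by $\sum_ix_i^{2a}G_{i,l}$ for $1\le a\le n$. By Newton's identities, as in \cite{G}, this sum equals $-(l+a)F_{l+a}/c_1$ modulo $F_{l+1},\dots,F_{l+a-1}$. So $X$ is the scheme of solutions of
$$(1+a_1t+\dots+a_nt^n)^{c_1}\equiv1+F_1t+\dots+F_lt^l\pmod{t^{n+l+1}}.$$
The $F_j$ satisfy a recurrence of order $n$. Hence $F$ is a polynomial at any point of $X$, which forces $x=0$. Thus Theorem \ref{B} applies.

The description of $X$ is symmetric under $(n,l,c_1)\leftrightarrow(l,n,1/c_1)$. For the two corresponding modules we obtain a type B analogue of the symmetry in \cite{G}:
$$\Hom_{B_n}(\Lambda^k\C^n,L)\simeq\Hom_{B_l}(\Lambda^k\C^l,L').$$
\end{example}

\section{Other parameters}

We begin with a converse to Proposition \ref{basis}.

\begin{proposition}\label{converse}
If $M=M_c(\tau)$ is K\"ahler in degree $1$, then $n_\tau\le h$.
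\end{proposition}

\begin{proof}
Consider the operator $\Xi(\omega)=\sum_a\omega(\xi_a)\,du_a$ on one-forms. It belongs to $(S\otimes\End V^*)^W$, and it maps $\F^1(M)$ into $P\cdot\Omega^1_R$. By (\ref{xi}), $\Xi=z$ on the reduced curve $\Sigma_0$. Therefore $\Xi-z=\sum_{a<r}u_a\Xi_a$, where the $\Xi_a$ are polynomial and, after averaging, invariant.

Put $\mathcal Q=\F^1(M)/P\cdot\Omega^1_R$. We have just shown that $z$ annihilates $\mathcal Q/R'_+\mathcal Q$. By Lemma \ref{local}(a), this space has dimension $n_\tau\dim\tau/h$. So this is the minimal number of generators of $\mathcal Q$ over $R$.

The map $\nabla:P\to\mathcal Q$ is $R$-linear, and it is surjective by assumption. Hence $n_\tau\dim\tau/h\le\dim\tau$.
\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{C}]
A constituent $\tau$ of $I/S_+I$ lies in degree $cn_\tau\ge hc$. So (c) implies (a) by Theorem \ref{B}, and (a) implies (b).

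Assume (b), and choose a constituent $\tau$ of the largest degree. The ideal generated by all the other minimal generators is an $H_c$-submodule. The quotient of $I$ by it has the form $M_c(\tau)/K$, and it is K\"ahler in degree $1$.

If $K\ne0$, its lowest component contains a singular copy of some $\tau'$. It lies in $S_j\otimes\tau$ with $j=m(n_{\tau'}-n_\tau)/q>0$. Since $j$ is an integer and $(m,q)=1$, we have $j\ge m>N$.

On the other hand, the coinvariant algebra has top degree $N$. So $\F^1(M_c(\tau))$ is generated over $R$ by elements of $S_j\otimes\tau\otimes V^*$ with $j\le N$, and $\F^1(K)$ vanishes in these degrees. It follows that $M_c(\tau)$ itself is K\"ahler in degree $1$. By Proposition \ref{converse}, $n_\tau\le h$. All generators of $I$ therefore have degree $hc$.
\end{proof}

The last part of Theorem \ref{C} follows from the next statement, in which $m$ is arbitrary.

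\begin{proposition}
Let $W$ be real, let $c=m/q>0$ be in lowest terms, and let $L_c=S/I$. The ideal $I$ has finite codimension and is generated in degree $hc$ if and only if one of the conditions (\ref{list}) holds.
\end{proposition}

\begin{proof}
Put $p=hc$. The grading element of $H_c$, shifted by $r/2-cN$, belongs to an $\mathfrak{sl}_2$-triple (\cite{BEG}). Hence a finite-dimensional $L_c$ has top degree $2cN-r=r(p-1)$. This is also the socle degree of a complete intersection of $r$ forms of degree $p$, and every larger ideal contains that socle. Consequently (compare \cite{CE}):
\begin{quote}
$(*)$ If $I$ contains $r$ forms of degree $p$ whose only common zero is $0$, then they generate $I$.
\end{quote}
Note also that $I$ contains every singular polynomial of positive degree.

\medskip
\emph{Sufficiency.} The case $q=h$ was treated in section 4. In the other two cases we use a finite map $\varpi:V\to V'$ of degree $h/q$, equivariant for a surjection $W\to W'$. Here $(W',V')$ is a reflection group of rank $r$ whose irreducible factors all have Coxeter number $q$. The equation of the mirror of $s'\in W'$ pulls back to the product of the $\alpha_s$ over the reflections $s$ that map to $s'$.

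Then $\varpi$ pulls back the form $\kappa$ of $W'$ to that of $W$, so it preserves the equation $df=cf\kappa$. The singular polynomials of degree $m$ for the factors of $W'$ thus give $r$ singular polynomials of degree $p$ for $W$. Their only common zero is $0$, and $(*)$ applies.

For a dihedral group, take $W'=I_2(q)$ and $\varpi(x,\bar x)=(x^{h/q},\bar x^{h/q})$ in the usual complex coordinates.

For $F_4$, take $W'=S_3\times S_3$. The twelve long mirrors split into three orthogonal frames. The products of their equations are
$$(x_1^2-x_2^2)(x_3^2-x_4^2),\quad(x_1^2-x_3^2)(x_4^2-x_2^2),\quad(x_1^2-x_4^2)(x_2^2-x_3^2).$$
These quartics add up to zero and serve as the roots of the first factor $S_3$. The short mirrors $x_i=0$ and $x_1\pm x_2\pm x_3\pm x_4=0$ give the second factor in the same way. At a zero of $\varpi$, three of the $x_i^2$ coincide and one of the $x_i$ vanishes. Up to signs and order, $x$ is $(t,0,0,0)$ or $(t,t,t,0)$. Since one of the forms $x_1\pm x_2\pm x_3\pm x_4$ also vanishes, $t=0$. So $\varpi$ is finite.

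\medskip
\emph{Necessity.} By $(*)$, the space $I_p=U^*$ has dimension $r$. It defines a finite equivariant map $f:V\to U$ of degree $p$. By (\ref{count}), every reflection acts on $U$ as a reflection, and $U^W=0$. The vector $f(v)$ is an eigenvector of $w$ with eigenvalue $\zeta^p$. So $p$ is congruent modulo $h$ to an exponent of $U$, and these lie strictly between $0$ and $h$. Thus $1<q\mid h$, which settles the case $r\le2$.

Let $r\ge3$. The roots of the simple reflections in $U$ span $U$, so they form a basis. As the Coxeter graph is a tree, $U$ is determined by the angles between these roots. The edge labels are $3$, $4$ or $5$, and at most one of them exceeds $3$. This leaves two possibilities.

\emph{First possibility: $W$ is $F_4$ or $B_n$, and the two reflections joined by the edge labelled $4$ commute on $U$.} For $F_4$, the element $w$ acts on $U$ as a pair of $3$-cycles, so $q=3$.

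For $B_n$, the representation $U$ is the sum of the standard representation of $S_n$ and the character of $x_1\cdots x_n$. The singular polynomial of the latter type solves $df=2cf\sum dx_i/x_i$. So it is $(x_1\cdots x_n)^{2c}$, and $2c$ is an integer. The element $-1$ acts trivially on the first summand, so $p$ is even and $l=nc$ is an integer.

The polynomials $G_{i,l}$ of Example \ref{Bn}, with $c_1=c$, are singular. They are nonzero at $(1,0,\dots,0)$ because $c\notin\mathbb Z$, so they span the first summand. At $(1,1,0,\dots,0)$ we have $F=(1-t)^{2c}$ and $l>2c$. So all of $I_p$ vanishes at this point, a contradiction.

\emph{Second possibility: $U$ is a Galois conjugate of $V$.} Suppose that $g=(p,h)>1$. Then $V$ has an exponent not coprime to $h$, so $W$ is of type $A_n$, $B_n$, $D_n$, $E_6$, $E_7$ or $H_3$.

Let $\nu$ be a prime dividing $g$. The finite map $f$ sends the $e^{2\pi i/\nu}$-eigenspace of $w^{h/\nu}$ in $V$ into its fixed space in $U$. For Weyl groups $U=V$, so
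$$\#\{i:e_i\equiv1\bmod\nu\}\le\#\{i:e_i\equiv0\bmod\nu\}.$$
This fails for $A_n$ with any $\nu$. It fails for $E_6$, where $p\equiv4,8\bmod12$, with $\nu=2$. It fails for $E_7$, where $p\equiv9\bmod18$, with $\nu=3$. It also fails for $D_n$ with even $p$ and $\nu=2$.

For $H_3$ we have $p\equiv5\bmod10$. Both Galois conjugates of $V$ have the exponent $5$. Proposition \ref{sing} then gives $\dim I_p\ge6$, a contradiction.

It remains to consider $B_n$ and $D_n$ with $p=2l+1$ odd. Here $g\ge3$, so $q=h/g<n$ and $l=(mg-1)/2\ge m$. Take $(c_1,c_2)=(c,c)$ for $B_n$ and $(c,0)$ for $D_n$. The nonzero singular polynomials $x_iG_{i,l}$ span $I_p$. At the point with $q$ coordinates equal to $1$ and the others $0$, we have $F=(1-t)^m$. All the $x_iG_{i,l}$ vanish there, a contradiction. Hence $g=1$ and $q=h$.
\end{proof}

\begin{example}
Let $W$ be real and $c=m/q>0$. The module $L_c$ is finite-dimensional if and only if $q>1$ and $q$ divides more degrees of $W$ than of any proper parabolic subgroup (\cite{VV}, \cite{E}). This holds, for instance, when $(W,q)$ is $(B_3,2)$, $(D_4,4)$, $(H_3,6)$ or $(E_8,24)$. In each of these cases $\Phi^1$ has a nonzero kernel for every $m>N$ coprime to $q$.
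\end{example}

\begin{example}\label{small}
Some lower bound on $m$ is needed in Theorem \ref{C}. For $W=D_4$ and $c=1/4$, the module $L_c$ has top degree $2$, so $L_c=\C\oplus V^*\oplus\C u_1$. Then $X=\Spec\C[u_1]/(u_1^2)$. The spaces $\Omega^1(X)$ and $\Hom_W(V,L_c)$ are both one-dimensional, and there are no higher forms. So (a) holds. But (c) fails, because $hc=3/2$.
\end{example}

\begin{example}\label{G12}
The group $G_{12}\simeq GL_2(\mathbb F_3)$ has rank $2$ and degrees $6,8$, and it is not well-generated. For $c=25/12$, the module $L_c$ is a complete intersection whose ideal $I$ is generated by a copy of $V^*$ in degree $25$. This is shown in \cite[sections 1 and 3]{GG}, under a freeness hypothesis that is proved for $G_{12}$ in \cite{MP}.

The ideal $J=I^W$ is generated in degrees $30$ and $32$. Give the $dx_i$ degree $1$. Then $J\Omega^1_R+dJ$ vanishes in degrees below $30$. However, $S^2V^*$ factors through $S_4$ and is therefore self-dual, so $(S_2\otimes V^*\otimes V^*)^W\ne0$. The map $S\otimes I_{25}\to I$ is injective in degrees below $50$, so we obtain a nonzero element of $\F^1(I)$ of degree $28$. Hence $\Phi^1$ is not injective.
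\end{example}

\end{document}
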